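\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\Ch}{\widehat{\mathbb C}}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathcal T}
\newcommand{\M}{\mathcal M}
\newcommand{\Hurw}{\mathcal H}
\newcommand{\Nb}{\mathcal N}
\newcommand{\Par}{\operatorname{Par}}
\newcommand{\es}{\mathfrak e}
\newcommand{\dto}{\dashrightarrow}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\renewcommand{\Re}{\operatorname{Re}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Main Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{claim}{Claim}
\numberwithin{equation}{section}

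\title[Postsingular dynamics in every parameter space]{Prescribing postsingular dynamics in every parameter space of finite type meromorphic maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $g$ be any transcendental meromorphic function with finitely many singular values. We show that every self-map of a finite set containing these values is realized by a function topologically equivalent to $g$. The only conditions are the obvious one at Picard exceptional values and, if $g$ has no asymptotic value, that two specified critical values are fixed. In particular, every parameter space with at least three singular values contains a map whose postsingular set equals its singular set. We also show that the Hurwitz class of every Thurston map with an asymptotic value contains realized maps, infinitely many unless the pullback map is constant.
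\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Thurston theory and existence of postsingularly finite maps}
A meromorphic function $g$ is \emph{of finite type} if its set $S_g$ of critical and asymptotic values is finite. It is \emph{postsingularly finite} (\emph{psf}) if the union $P_g$ of the orbits of these values is finite too. The topological models of psf maps are called \emph{Thurston maps}. Thurston's theorem \cite{DH} tells which models of finite degree are \emph{realized} by holomorphic maps. In infinite degree, criteria of this kind were found for exponential maps by Hubbard, Schleicher and Shishikura \cite{HSS} and for a class of maps with four postsingular values by Prochorov \cite{Pro1}. Very recently van Strien \cite{vS} treated all entire maps, and an extension to meromorphic maps has been announced; see the account in \cite[Section 1]{DD}.

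Such a criterion tests one given model. It does not say which dynamics actually occur. DeMarco, Koch and McMullen \cite{DKM} showed that every self-map of a finite set with at least three points is the postcritical dynamics of some rational map. Bishop and Lazebnik \cite{BL} proved a transcendental analog; see also \cite{BLU}. In these results the function is built to fit the dynamics. We ask what can be prescribed when the topological type of the function is given in advance.

\subsection{Parameter spaces and Hurwitz classes}
The \emph{parameter space} $\Par(g)$ of Eremenko and Lyubich \cite{EL} consists of the maps $\varphi\circ g\circ\psi^{-1}$ that are holomorphic away from their essential singularity, where $\varphi,\psi$ are orientation-preserving homeomorphisms of $\Ch$. A M\"obius conjugation puts the essential singularity back at $\infty$. The dynamical counterpart is the \emph{Hurwitz class} $\Hurw_{f,A}$ of a Thurston map $f$ with marked set $A$, obtained by composing $f$ on both sides with such homeomorphisms fixing $A$ pointwise; see \cite{Koch,KPS}.

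The closest earlier work is \cite{Pro1}. It shows that $\Par(g)$ contains infinitely many psf maps with four postsingular values if $g$ is transcendental and $|S_g|\le3$ \cite[Corollary 1.1]{Pro1}. This is deduced from the existence of infinitely many realized maps in the Hurwitz classes of certain transcendental Thurston maps with at most three singular and four postsingular values \cite[Main Theorem B]{Pro1}. In that setting the problem reduces to finding fixed points of one meromorphic function of one variable. With more singular values the function itself has moduli, and one must solve a system of equations on a Teichm\"uller space. To our knowledge, it was not known whether every parameter space contains even one psf map.

\subsection{Main results}

\subsubsection{Parameter spaces}
Let $B\supset S_g$ be finite and let $h\colon B\to B$ be a map. A \emph{realization of $h$ in $\Par(g)$} is a pair $(\widetilde g,\varphi|B)$, where $\widetilde g=\varphi\circ g\circ\psi^{-1}\in\Par(g)$ and
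$$\widetilde g\circ\varphi=\varphi\circ h\quad\text{on }B.$$
The map $\widetilde g$ is then psf, with $P_{\widetilde g}\subset\varphi(B)$.

\begin{maintheorem}\label{thm:A}
Let $g$ be a transcendental meromorphic function of finite type. There is a set $Z\subset S_g$, which is empty if $g$ has an asymptotic value and consists of two points otherwise, with the following property.

Let $B\supset S_g$ be a finite set with $|B|\ge3$, and let $h\colon B\to B$ be any map fixing $Z$ pointwise. Then $h$ has a realization in $\Par(g)$ if and only if
\begin{equation}\label{eq:nec}
|h^{-1}(x)|\le|g^{-1}(x)|\quad\text{for all }x\in B.
\end{equation}
If in addition some point of $h(B)$ has infinitely many preimages under $g$, then $h$ has infinitely many realizations, no two of which are M\"obius conjugate.
\end{maintheorem}

By Picard's theorem, \eqref{eq:nec} concerns at most two values $x$, and none if $g$ has no asymptotic value. Nothing is assumed about the number of singular values, the growth of $g$ or its local degrees.

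\begin{corollary}\label{cor}
Let $g$ be a rational or transcendental meromorphic function of finite type.
\begin{enumerate}
\item If $|S_g|\ge3$, then $\Par(g)$ contains a map whose postsingular set equals its singular set.
\item If $g$ is transcendental, then for every $n\ge\max(3,|S_g|)$ the space $\Par(g)$ contains infinitely many psf maps with exactly $n$ postsingular values, no two of which are M\"obius conjugate.
\end{enumerate}
\end{corollary}

The bound on $n$ is optimal; see Example \ref{ex:sharp}.

\subsubsection{Hurwitz classes}
In the presence of an asymptotic value one can also prescribe which preimages are marked.

\begin{maintheorem}\label{thm:B}
Let $f$ be a Thurston map with an asymptotic value and with marked set $A$, $|A|\ge3$. Then $\Hurw_{f,A}$ contains a realized map. More precisely, either the pullback map $\sigma_f$ is constant and all maps in $\Hurw_{f,A}$ are realized, or $\Hurw_{f,A}$ contains infinitely many realized maps, no two of which are combinatorially equivalent.
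\end{maintheorem}

Both theorems fail in finite degree (Example \ref{ex:finite}). We do not know whether the set $Z$ can be dropped from Main Theorem \ref{thm:A}, or whether the Hurwitz class of a transcendental Thurston map without asymptotic values always contains a realized map.

\subsubsection{Methods}
The proofs of the main theorems use no characterization theorem. If there is an asymptotic value, a logarithmic tract provides positive pluriharmonic functions of very slow growth that control $\sigma_f$. Near an almost extremal point $\sigma_f$ is almost constant on a large region, and Brouwer's theorem applies.

If there is none, we create two superattracting fixed points and impose the other relations one at a time. The relations already imposed leave a complete curve in Teichm\"uller space. Nevanlinna theory on this curve shows that a free marked point comes extremely close to the required fiber, and surgery removes the remaining error.

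The surgery is the perturbation technique of Shishikura \cite{Shi}. Imposing relations successively on a subvariety is familiar from McMullen's work on stable families \cite{McM}. Our Koebe estimates are analytic counterparts of the comparison of $\psi$-classes used by Ramadas \cite{Ram}. The last step of Section \ref{sec:noasy} is a form of the shooting argument of \cite{ABF}.

\subsection{Organization of the paper}
Section \ref{sec:bg} contains background and Section \ref{sec:tools} three analytic lemmas. Main Theorem \ref{thm:B} is proved in Section \ref{sec:asy}, together with Main Theorem \ref{thm:A} for maps with an asymptotic value. The remaining maps are treated in Section \ref{sec:noasy}. Section \ref{sec:cons} contains the proof of Corollary \ref{cor} and examples.

\section{Background}\label{sec:bg}

\subsection{Holomorphic families}\label{sub:fam}
All homeomorphisms preserve orientation. Let $f\colon S^2\dto S^2$ be obtained from a transcendental meromorphic function of finite type by homeomorphic changes of coordinate in the source and the target. Denote its essential singularity by $\es$. Let $B\supset S_f$ be finite, $|B|\ge3$, and put
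$$H:=f^{-1}(B)\cup\{\es\}.$$
The Teichm\"uller space $\T_B$ is biholomorphic to a contractible bounded domain in $\C^{|B|-3}$. The projection $\pi\colon\T_B\to\M_B$ to the moduli space is a universal covering, and its deck group is the pure mapping class group \cite{Hub}.

A point $\tau\in\T_B$ is represented by a homeomorphism $\varphi_\tau\colon S^2\to\Ch$, and there is a homeomorphism $\psi_\tau\colon S^2\to\Ch$ such that $g_\tau:=\varphi_\tau\circ f\circ\psi_\tau^{-1}$ is holomorphic off $\psi_\tau(\es)$. We normalize $\varphi_\tau$ at three points of $B$ and $\psi_\tau$ at three points of $H$. Then $\varphi_\tau|B$, $\psi_\tau|H$ and $g_\tau$ depend only on $\tau$, and they do so holomorphically. Locally in $\tau$, the maps $\varphi_\tau$ and $\psi_\tau$ can be chosen to form holomorphic motions. These facts follow from isotopy lifting and the Ahlfors--Bers theorem; see \cite{EL,ABF} and \cite[Section 2]{Pro1}.

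Let $U$ be a disk that meets $S_f$ in at most one point $x$. On each component of $f^{-1}(U)$ the map $f$ is either equivalent to a power map or is a universal covering of $U-\{x\}$. The second case occurs for some component exactly when $x$ is an asymptotic value.

\subsection{Thurston maps and pullback maps}
If $A\supset S_f$ is a finite set and $A\subset f^{-1}(A)\cup\{\es\}$, then $f$ is a (transcendental) \emph{Thurston map with marked set} $A$. Its \emph{pullback map} is the holomorphic self-map $\sigma_f(\tau)=[\psi_\tau]$ of $\T_A$. The map $f$ is \emph{realized} if and only if $\sigma_f$ has a fixed point. The fixed point is unique, since $\sigma_f$ strictly decreases the Teichm\"uller distance. Combinatorially equivalent maps have pullback maps conjugate by a mapping class. See \cite[Section 2]{Pro1} and \cite{Pro2}.

For a homeomorphism $\phi$ fixing $A$ pointwise we have $\sigma_{f\circ\phi}=\sigma_\phi\circ\sigma_f$. Hence every solution $\tau$ of
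\begin{equation}\label{eq:fix}
\pi(\sigma_f(\tau))=\pi(\tau)
\end{equation}
is the fixed point of $\sigma_{f\circ\phi}$ for some $f\circ\phi\in\Hurw_{f,A}$.

\subsection{Nevanlinna theory}
For a function $u$ on $\D$ let $\av u$ be its mean over the circle of radius $r\in[1/2,1)$. We omit $r$ from the notation, and $O(1)$ stands for a quantity bounded independently of $r$. For a meromorphic function $F\not\equiv0$ on $\D$, let $N(F)$ be the integrated counting function of its poles and $T(F)=\av{\log^+|F|}+N(F)$. We use the following facts \cite{Nev}.
\begin{itemize}
\item $T(1/F)=T(F)+O(1)$, and $T(F_1\pm F_2)\le T(F_1)+T(F_2)+O(1)$.
\item If $F$ is holomorphic, then $N(1/F)=\av{\log|F|}+O(1)$. If $F$ is also zero-free, then $\av{\log|F|}$ is constant and $\av{\log^+|1/F|}=T(F)+O(1)$.
\item If $T(F)=O(1)$, then $F$ has finite non-zero radial limits almost everywhere.
\end{itemize}

\section{Analytic tools}\label{sec:tools}

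Throughout this section $n=|B|$. In the first two lemmas, $G=\varphi\circ f\circ\psi^{-1}$ is holomorphic, $0\in\varphi(B)\cap\psi(H)$, $\infty\in\varphi(B)$, and $G(z)\sim\gamma z^k$ at $\infty$ with $k\ge2$. We put
\begin{equation}\label{eq:radii}
R:=\max_{x\in\varphi(B)-\{\infty\}}|x|,\qquad R':=4(R/|\gamma|)^{1/k},\qquad R^*:=\max\bigl(R,|\gamma|^{-1/(k-1)}\bigr).
\end{equation}
Note that $R'\le4R^*$.

\subsection{Koebe estimates}
\begin{lemma}\label{lem:koebe}
\begin{enumerate}
\item Every finite point of $\psi(H)$ has modulus at most $R'$.
\item If $|z|\ge32R^*$, then $|G(z)|\ge2|z|$.
\item For a finite pole $y$, with $G(z)\sim\gamma_y(z-y)^{-m}$, put $r_y:=\frac14(|\gamma_y|/R)^{1/m}$. The disks $|z-y|<r_y$ are pairwise disjoint. Each contains no point of $\psi(H)$ other than $y$, and in it $|G(z)|\ge R\,(r_y/|z-y|)^m$.
\end{enumerate}
\end{lemma}

\begin{proof}
The component of $\{|G|>R\}$ at $\infty$ is the image of a univalent map $\Phi(\zeta)=\zeta+O(1)$ on $|\zeta|>R'/4$ with $G(\Phi(\zeta))=\gamma\zeta^k$. This image omits all finite points of $\psi(H)$, in particular $0$. Koebe's one-quarter and growth theorems, applied to $1/\Phi$, show that it contains $\{|z|>R'\}$ and that $|\Phi(\zeta)|\le4|\zeta|$. This gives (1). If $z=\Phi(\zeta)$ and $|z|\ge32R^*$, then $|\zeta|\ge8R^*$, so $|G(z)|\ge8^{k-1}|\zeta|\ge2|z|$.

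The component at $y$ is the image of a univalent map $\Phi_y$ on $|\zeta|<R^{-1/m}$ with $G(\Phi_y(\zeta))=\zeta^{-m}$ and $|\Phi_y'(0)|=|\gamma_y|^{1/m}$. It contains the disk $|z-y|<r_y$ by the one-quarter theorem. The Schwarz lemma for $\Phi_y^{-1}$ gives the last inequality.
\end{proof}

\subsection{Correcting an approximate relation}
\begin{lemma}\label{lem:surgery}
There is $\varepsilon_n\in(0,2^{-n})$ with the following property. Let $b\in\varphi(B)-\{0,\infty\}$ and
\begin{equation}\label{eq:delta}
\delta:=\varepsilon_nR^*\prod_{x\in\varphi(B)-\{b,\infty\}}\frac{|b-x|}{R^*}.
\end{equation}
If $|b'-b|\le\delta$, then there are a homeomorphism $\chi$ sending $b$ to $b'$ and fixing the rest of $\varphi(B)$, and a $3$-quasiconformal homeomorphism $\theta$ fixing $0,1,\infty$, such that
$$(\theta\circ\chi\circ\varphi)\circ f\circ(\theta\circ\psi)^{-1}$$
is holomorphic off its essential singularity.
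\end{lemma}

Thus every relation $\varphi(c)=\psi(a)$ with $\varphi(c)\neq b$ survives the surgery. If $b'\in\psi(H)$, a new relation is created. Each factor in \eqref{eq:delta} is at most $2$, so $\delta\le R^*$ and $\delta\le|b-x|$ for all $x\in\varphi(B)-\{b\}$.

\begin{proof}
Fix a smooth function $\eta$ equal to $1$ on $[0,40]$ and to $0$ on $[50,\infty)$, and set
$$\chi(z):=z+(b'-b)\,\eta(|z|/R^*)\prod_{x\in\varphi(B)-\{b,\infty\}}\frac{z-x}{b-x}.$$
For small $\varepsilon_n$, the function $\chi(z)-z$ is $\frac12$-Lipschitz and bounded by $R^*$. So $\chi$ is a $3$-quasiconformal homeomorphism, conformal outside the annulus $40R^*\le|z|\le50R^*$.

Let $F:=\chi\circ G$ and $E:=\{|z|\ge39R^*\}$. By Lemma \ref{lem:koebe}(2), $F=G$ on $E$ and $F(E)\subset E$. Every point at which $F$ is not holomorphic is mapped into $E$. Hence each orbit contains at most one such point. Pull back the standard conformal structure from $E$ by the iterates of $F$, and keep the standard structure at the points that never reach $E$. The result is $F$-invariant and has dilatation at most $3$. Let $\theta$ be its normalized straightening map.
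\end{proof}

\subsection{Complete curves in Teichm\"uller space}
\begin{lemma}\label{lem:curve}
Let $n\ge4$, let $Y\subset\T_B$ be the zero set of $n-4$ holomorphic functions, and let $\tau_0\in Y$. Normalize $\varphi_\tau(p)=\infty$ for some $p\in B$. There is a holomorphic map $\nu\colon\D\to Y$ with $\nu(0)=\tau_0$ such that at least one of the functions $\varphi_\nu(x)$, $x\in B-\{p\}$, has unbounded characteristic.
\end{lemma}

\begin{proof}
The set $Y$ has positive dimension at $\tau_0$. View $\T_B$ as a bounded domain and cut $Y$ by affine hyperplanes. This gives an irreducible closed analytic curve $Y_0\subset Y$ through $\tau_0$. Its normalization carries non-constant bounded holomorphic functions, so it has a universal covering by $\D$. Let $\nu\colon\D\to Y_0$ be the resulting map.

If all $\varphi_\nu(x)$ had bounded characteristic, so would their differences. Along almost every radius they would tend to distinct finite limits, so $\pi\circ\nu$ would converge in $\M_B$. Since $\pi$ is a covering, $\nu$ would converge in $\T_B$, to a point of $Y_0$. The normalization map is proper with finite fibers, so the path would converge in the normalization. Then the radius itself would converge in $\D$, which is absurd.
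\end{proof}

\section{Maps with an asymptotic value}\label{sec:asy}

\subsection{Hurwitz classes}
\begin{proof}[Proof of Main Theorem \ref{thm:B}]
If $\sigma_f$ is constant, then so is the pullback map of each element of $\Hurw_{f,A}$, and all these elements are realized. Assume that $\sigma_f$ is not constant, so that $|A|\ge4$. Write $A=\{v,a_1,\dots,a_m\}$, where $v$ is an asymptotic value. The letter $C$ denotes constants independent of the parameter $L$ introduced below.

\smallskip\noindent\emph{Step 1: coordinates given by a tract.}
Normalize $\varphi_\tau(v)=\infty$, $\varphi_\tau(a_m)=0$, $\varphi_\tau(a_1)=1$ and $\psi_\tau(\es)=\infty$. Let $R(\tau):=\max_i|\varphi_\tau(a_i)|$. Let $X$ be the set of $y=(y_1,\dots,y_m)\in\C^m$ with $y_m=0$ and $y_{ij}:=y_i-y_j\ne0$ for $i\neq j$. It is an open subset of $\C^{m-1}$. Placing $v$ at $\infty$ and $a_i$ at $y_i$ gives a point $[y]\in\M_A$. The map
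$$\T_A\times\C\to X,\qquad(\tau,\zeta)\mapsto\bigl(e^{-\zeta}\varphi_\tau(a_i)\bigr)_i,$$
is a covering, and we speak of points $\omega=(\tau,\zeta)$ lying over $y\in X$.

The map $g_\tau$ has a logarithmic tract over $\{R(\tau)<|w|<\infty\}$. The family $g_\tau$ is locally topologically trivial, and the set $\{(\tau,\zeta):d>0\}$, where $d:=\Re\zeta-\log R(\tau)$, is simply connected. So on this set there is a holomorphic function $\Phi$, univalent in $\zeta$, with $g_\tau(\Phi(\tau,\zeta))=e^\zeta$. It omits the values $\psi_\tau(A)$. For $a\in A$ put
$$w_a:=\frac{\partial_\zeta\Phi}{\psi_\tau(a)-\Phi},$$
with $w_a=0$ if $a=\es$. The configuration $(w_a)$ is a M\"obius image of $\psi_\tau|A$. Therefore
$$x_i:=\frac1{w_{a_i}-w_v}-\frac1{w_{a_m}-w_v}$$
defines a holomorphic map $\omega\mapsto x(\omega)\in X$ with $[x(\tau,\zeta)]=\pi(\sigma_f(\tau))$.

Let $\lambda$ range over the $K$ two-element subsets $\{a,a'\}$ of $A$, each with a chosen order, and put $D_\lambda:=w_a-w_{a'}$ and $u_\lambda:=-\log|D_\lambda|$. Up to sign, each $x_{ij}$ is one of the $D_\lambda$ divided by the product of two others. We have $D_\lambda=F'/F$, where $F(\zeta)$ is a M\"obius image of $\Phi(\tau,\zeta)$ that omits $0$ and $\infty$. The inequalities of Koebe and Bieberbach give $|F'/F|\le4/d$ and $|F''/F'|\le4/d$. Hence
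\begin{equation}\label{eq:slow}
u_\lambda\ge1\ \text{ for }d\ge11,\qquad|\partial_\zeta\log D_\lambda|\le8/d .
\end{equation}

\smallskip\noindent\emph{Step 2: an almost extremal point.}
For $L\ge12$ let $\Delta_L:=\{|y_i|\le2^{-i}e^{-L},\ 1\le i<m\}$. Over $\Delta_L\cap X$ we have $d\ge L$. The function $\Psi:=-\sum_\lambda\log u_\lambda$ is non-positive and plurisubharmonic there, because the $u_\lambda$ are pluriharmonic. Let $M(L)$ be the supremum of $\Psi$ over all points lying over $\Delta_L\cap X$.

Fix $\tau$ and let $\zeta\to+\infty$ along the real axis. By \eqref{eq:slow} we get $M(L)\ge-K\log(C\log L)$. Fix $J$ with $e^J>5\cdot2^m$. There are arbitrarily large $L$ with
\begin{equation}\label{eq:flat}
M(L-J)-M(L)\le1/L,
\end{equation}
since otherwise $M$ would decrease at least like $-J^{-1}\log L$ along an arithmetic progression. From now on $L\to\infty$ through such values.

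By Harnack's inequality the local branches of $\Psi$, viewed as functions of $y$, are locally equicontinuous. Their supremum is thus a continuous non-positive plurisubharmonic function of $y$, and it extends plurisubharmonically across the hyperplanes $y_{ij}=0$. Its maximum on $\Delta_L$ is attained on the distinguished torus, which misses these hyperplanes. So there is a point $\omega_0$ lying over a point $y^0\in\Delta_L$ with
$$\Psi(\omega_0)\ge M(L)-1/L,\qquad|y^0_{ij}|\ge2^{-m}e^{-L}.$$
The numbers $u^0_\lambda:=u_\lambda(\omega_0)$ lie in $[1,U]$, where $U:=(C\log L)^K$.

\smallskip\noindent\emph{Step 3: the functions $D_\lambda$ are almost constant.}
Let $\Omega$ be the component containing $\omega_0$ of the set of points lying over $X\cap\operatorname{int}\Delta_{L-J}$. We give it the Kobayashi distance, normalized by curvature $-1$ on $\D$.

\begin{claim}
Fix $C_1>0$. As $L\to\infty$, we have $D_\lambda(\omega)/D_\lambda(\omega_0)\to1$ uniformly over all $\omega\in\Omega$ within distance $C_1\log U$ of $\omega_0$.
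\end{claim}

To see this, put $t_\lambda:=u_\lambda/u_\lambda^0$ and consider the pluriharmonic function
$$W:=M(L-J)-\Psi(\omega_0)+\sum_\lambda(t_\lambda-1).$$
Since $\Psi\le M(L-J)$ on $\Omega$, we have
$$W\ge\sum_\lambda(t_\lambda-1-\log t_\lambda)\ge0 .$$
Also $W(\omega_0)\le2/L$ by \eqref{eq:flat}. By Harnack's inequality, $W\le CU^{C_1}/L$ within distance $C_1\log U+2$ of $\omega_0$. This bound tends to $0$. On that set we therefore have
$$|u_\lambda-u^0_\lambda|\le\epsilon:=C\,U^{1+C_1/2}L^{-1/2}.$$
Join $\omega_0$ to $\omega$ by a chain of holomorphic disks of total length at most $C_1\log U+1$. In each disk, the real part of $\log D_\lambda$ oscillates by at most $2\epsilon$ on the unit neighborhood of the chain. So the derivative of $\log D_\lambda$ along the chain is $O(\epsilon)$, and its total variation is $O(\epsilon\log U)\to0$. This proves the claim.

\smallskip\noindent\emph{Step 4: a short path to the image configuration.}
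Put $y^1:=\kappa\,x(\omega_0)$, where $\kappa>0$ is chosen so that $\max_i|y_i^1|=e^{-L}$. Since $e^{-U}\le|x_{ij}(\omega_0)|\le e^{2U}$, we have $|y^1_{ij}|\ge e^{-3U}e^{-L}$. We show that $y^1$ is within Kobayashi distance $C\log U$ of $y^0$ in $X\cap\operatorname{int}\Delta_{L-J}$.

The disk $t\mapsto y^1+t(y^0-y^1)$, $|t|<2$, lies in $\operatorname{int}\Delta_{L-J}$. It leaves $X$ at no more than $K$ points $t_j$, which satisfy $|t_j|\ge e^{-3U}/4$ and $|t_j-1|\ge2^{-m}/4$. It suffices to bound the hyperbolic distance from $1$ to $0$ in the disk punctured at these points.

Choose a ray from $0$ making an angle at least $\pi/K$ with every $t_j$. Its point of modulus $1/2$ and the point $1$ both lie at a definite distance from the punctures, so they are joined by a path of bounded hyperbolic length. Parametrize the ray by $|t|=e^{-s}$, and let $\Sigma$ consist of $-\log2$ and the numbers $-\log|t_j|$. Comparison with an inscribed disk and with a round annulus bounds the hyperbolic line element on the ray by
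$$\frac{C\,ds}{1+\operatorname{dist}(s,\Sigma)}.$$
The integral over $\log2\le s\le3U+\log8$ is at most $C\log U$. The rest of the segment to $0$ has bounded length.

\smallskip\noindent\emph{Step 5: the fixed point.}
For $0<\beta\le1$ let
$$\Nb_\beta:=\{y:\ y_m=0,\ |y_{ij}/y^1_{ij}-1|<\beta\ \text{ for all }i\ne j\}.$$
This is a bounded convex subset of $X\cap\operatorname{int}\Delta_{L-J}$. Every point of $\overline{\Nb}_{1/2}$ is within Kobayashi distance $\log3$ of $y^1$ in $\Nb_1$. Lifting the path of Step 4, we obtain a section $\mathsf s\colon\Nb_1\to\Omega$ of the covering such that $\mathsf s(\overline{\Nb}_{1/2})$ lies within distance $C\log U$ of $\omega_0$.

By the claim, $y\mapsto\kappa\,x(\mathsf s(y))$ maps $\overline{\Nb}_{1/2}$ into $\Nb_{\beta_L}$, where $\beta_L\to0$. For large $L$, Brouwer's theorem gives a fixed point $y^*\in\Nb_{\beta_L}$. The $\T_A$-coordinate of $\mathsf s(y^*)$ solves \eqref{eq:fix}. We obtain a realized map $f_L\in\Hurw_{f,A}$.

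\smallskip\noindent\emph{Step 6: infinitely many classes.}
Suppose that the maps $f_L$ fall into finitely many combinatorial classes. The germ of $[y]\mapsto[x(\mathsf s(y))]$ at $[y^*]$ is the projection to $\M_A$ of the germ of $\sigma_{f_L}$ at its unique fixed point. Up to a permutation of $A$, it depends only on the class of $f_L$. So along a sequence $L\to\infty$ the point $[y^*]$ and this germ do not depend on $L$.

After rescaling $y^*$, the analytic continuation of the germ to the convex set $\{|y_{ij}/y_{ij}^*-1|<1/4\}$ is then independent of $L$ as well. By Step 5 its values tend uniformly to $[y^*]$ as $L\to\infty$. Hence it is constant. So $\sigma_f$ is constant on an open set, and thus everywhere, contrary to our assumption.
\end{proof}

\subsection{Prescribing the dynamics}
\begin{proof}[Proof of Main Theorem \ref{thm:A} when $g$ has an asymptotic value]
Condition \eqref{eq:nec} is necessary, since the points of $\varphi(h^{-1}(x))$ are distinct preimages of $\varphi(x)$.

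Conversely, assume \eqref{eq:nec} and let $A:=B\cup\{b_*\}$ with $b_*\notin B$. There is a homeomorphism $\iota$ of $\Ch$ with $\iota(b_*)=\infty$ and $g(\iota(b))=h(b)$ for all $b\in B$. Then $f:=g\circ\iota$ is a Thurston map with marked set $A$ and essential singularity $b_*$, and $f|B=h$. Every realized map in $\Hurw_{f,A}$ gives a realization of $h$, and inequivalent maps give non-conjugate realizations. So Main Theorem \ref{thm:B} provides one realization, and infinitely many if $\sigma_f$ is non-constant for some choice of $\iota$.

Suppose that $\sigma_f$ is constant for every choice, and that $g^{-1}(h(b))$ is infinite for some $b$. The constant value of $\sigma_f$ is $[\iota]$. So $f$ is realized by a map whose marked configuration is a M\"obius image of $\iota|A$. Let $\iota(b)$ tend to $\infty$ through $g^{-1}(h(b))$, keeping the rest of $\iota|A$ fixed. Since $|A|\ge4$, we get infinitely many points of $\M_A$, and hence infinitely many non-conjugate realizations.
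\end{proof}

\section{Maps without asymptotic values}\label{sec:noasy}

Now suppose that $g$ has no asymptotic value. Then every fiber of $g$ is infinite and \eqref{eq:nec} is automatic. We write $f$ for $g$ regarded as a topological map, and use the notation of Section \ref{sub:fam} with $n=|B|$.

\subsection{Two superattracting fixed points}
\begin{lemma}\label{lem:two}
For each $p\in S_f$ there is $q\in S_f-\{p\}$ over which $f$ has infinitely many critical points.
\end{lemma}

\begin{proof}
The monodromy group of $f$ is generated by loops around the points of $S_f-\{p\}$. If the lemma failed, each of these finitely many generators would move only finitely many points of a regular fiber. The group would then have finite orbits. But it acts transitively on an infinite fiber.
\end{proof}

Choose $Z=\{p,q\}$ so that $f$ has infinitely many critical points over both $p$ and $q$. If the local degrees of $f$ are unbounded, choose $p$ so that they are unbounded over $p$. This choice depends only on $g$.

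Let $B$ and $h$ be as in Main Theorem \ref{thm:A}. Pick critical points $a_p\in f^{-1}(p)$ and $a_q\in f^{-1}(q)$, and let $k$ be the local degree at $a_p$. If the local degrees are unbounded, we require $k\ge36n^2$. Pick $b_*\in B-Z$, put $a_{b_*}:=\es$, and normalize
$$\varphi_\tau(p)=\psi_\tau(a_p)=\infty,\qquad\varphi_\tau(q)=\psi_\tau(a_q)=0,\qquad\varphi_\tau(b_*)=\psi_\tau(\es)=1.$$
Every $g_\tau$ has superattracting fixed points at $0$ and $\infty$, and its essential singularity is $1$.

Let $\{p,q,b_*\}\subset I\subset B$. Suppose that distinct points $a_c\in H$, $c\in I$, have been chosen, with $f(a_c)=h(c)$ for $c\ne b_*$. We call these points \emph{used}, and we put
$$V_I:=\{\tau\in\T_B:\ \varphi_\tau(c)=\psi_\tau(a_c)\text{ for all }c\in I\}.$$

\begin{proposition}\label{prop:step}
If $V_I\ne\emptyset$ and $b\in B-I$, then there is an unused point $a_b\in f^{-1}(h(b))$ for which $V_{I\cup\{b\}}\neq\emptyset$.
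\end{proposition}

We first set up the proof. By Lemma \ref{lem:surgery} we can move $\varphi_\tau(b)$ slightly and find $\tau_0\in V_I$ with $\varphi_{\tau_0}(b)\notin\psi_{\tau_0}(H)$. Take the $|I|-3$ non-trivial equations of $V_I$, together with the equations $\varphi_\tau(x)=\varphi_{\tau_0}(x)$ for $x\in B-(I\cup\{b\})$. These are $n-4$ equations, so Lemma \ref{lem:curve} gives a map $\nu\colon\D\to V_I$.

From now on $x\in B$ also denotes the function $\varphi_\nu(x)$ on $\D$, and $y\in H$ the function $\psi_\nu(y)$. Thus each $c\in I$ coincides with $a_c$, and the other points of $B-\{b\}$ are constants. The quantities $R,R',R^*,r_y,\delta$ of Section \ref{sec:tools} become functions on $\D$. Let $\rho$ and $\rho'$ be the analogs of $R$ and $R'$ at $0$, obtained by conjugating with $1/z$. So $\rho=\min_{x\in B-\{q\}}|x|$, and $|y|\ge\rho'$ for $y\in H-\{a_q\}$. Since $1$ is a point of both $B$ and $H$, we have $\rho,\rho'\le1\le R,R'$. Put
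$$T_\infty:=\av{\log R},\qquad T_0:=\av{\log(1/\rho)}.$$
By Lemma \ref{lem:curve}, \emph{$T_\infty$ is unbounded}.

The coefficients $\gamma$ and $\gamma_y$ are holomorphic and zero-free on $\D$. Hence, for a finite pole $y$ of order $m$,
\begin{equation}\label{eq:means}
\av{\log R'}=T_\infty/k+O(1),\qquad\av{\log r_y}=-T_\infty/m+O(1).
\end{equation}
Define
$$\alpha:=\log^+(|b|/R'),\qquad\alpha_0:=\log^+(\rho'/|b|).$$
Each point of $B-\{p,b\}$ is either constant or of modulus at most $R'$. So $\log R\le\log R'+\alpha+O(1)$, and there is a similar inequality at $0$. Both local degrees are at least $2$, so
\begin{equation}\label{eq:alpha}
\av\alpha\ge T_\infty/2-O(1),\qquad\av{\alpha_0}\ge T_0/2-O(1).
\end{equation}

\subsection{Growth of the image of the free point}
Let $P:=g_\nu(b)$. It is meromorphic on $\D$ because $b\ne1$, and $P(0)$ is not a marked point. The key fact is that $P$ grows much faster than all the marked points.

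\begin{lemma}\label{lem:fast}
For every $L>0$ we have $L\,T_\infty\le T(P)+O(1)$.
\end{lemma}

\begin{proof}
For an unused multiple pole $y\in H$ put
$$D_y:=N\Bigl(\frac1{b-y}\Bigr)+\av{\log^+\frac{r_y}{|b-y|}}\ge0,\qquad\beta_y:=\log^+\frac{|b-y|}{r_y}.$$
The zeros of $b-y$ are poles of $P$, and different $y$ give different poles. Together with Lemma \ref{lem:koebe}(3) and $R\ge1$, this shows that for any finite set of such $y$,
\begin{equation}\label{eq:sumD}
\sum_yD_y\le T(P)+O(1).
\end{equation}

\begin{claim}
There is a constant $C_n$, depending only on $n$, with the following property. Let $y_1,\dots,y_M$ be distinct unused multiple poles, where $M=4n+1$. At all radii where $T_\infty\le T_0$,
$$T_\infty+T_0\le C_n\sum_{j=1}^MD_{y_j}+O(1).$$
\end{claim}

The lemma follows from the claim. There are infinitely many multiple poles, so we can add the inequality over as many disjoint groups of them as we like and apply \eqref{eq:sumD}. At the radii where $T_0<T_\infty$ we conjugate by $1/z$ and use multiple zeros instead. This exchanges $T_0$ with $T_\infty$ and replaces $P$ by $1/P$.

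To prove the claim, let $\mathcal E$ denote any quantity of the form $C\sum_jD_{y_j}+O(1)$, where $C$ depends only on $n$.

\smallskip\noindent\emph{Step 1: the poles have nearly the same modulus.}
Let $y$ be one of the $y_j$. By Jensen's formula and \eqref{eq:means},
$$D_y=\av{\log\max(r_y,|b-y|)}+O(1)=\av{\beta_y}+\av{\log r_y}+O(1)\ge\av{\beta_y}-T_\infty/2-O(1).$$
By Lemma \ref{lem:koebe} and its analog at $0$, we have $\max(r_y,\rho')\le|y|\le R'$. This gives the pointwise inequalities
$$\alpha\le\log^+|b/y|\le\beta_y+\log2,\qquad\alpha_0\le\log^+|y/b|.$$
The function $b/y$ is holomorphic and zero-free. Using \eqref{eq:alpha}, we find that up to $O(1)$,
$$T_\infty/2\le\av\alpha\le T(b/y)\le\av{\beta_y}\le T_\infty/2+D_y$$
and
$$T_0/2\le\av{\alpha_0}\le\av{\log^+|y/b|}=T(b/y).$$
Since $T_\infty\le T_0$, all terms in these two lines differ from $T_\infty/2$ by at most $\mathcal E$. Comparing with the pointwise inequalities, we obtain
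\begin{equation}\label{eq:near}
T_0\le T_\infty+\mathcal E,\qquad\av{|\beta_y-\alpha|}\le\mathcal E,\qquad\av{\bigl|\log|b/y|-\alpha+\alpha_0\bigr|}\le\mathcal E.
\end{equation}
The function $\alpha-\alpha_0$ does not depend on $y$. Therefore $T(y_j/y_1)\le\mathcal E$ for all $j$. For $i\ne j$ the function $(y_i-y_j)/y_1$ is zero-free, so
\begin{equation}\label{eq:sep}
\av{\log^+\Bigl|\frac{y_1}{y_i-y_j}\Bigr|}\le\mathcal E.
\end{equation}

\smallskip\noindent\emph{Step 2: the points of $I$ move slowly.}
Let $c\in I-\{p,q\}$. Each function $(c-y_j)/y_1$ is zero-free, so
$$\av{\log^+\Bigl|\frac{y_1}{c-y_j}\Bigr|}\ge T(c/y_1)-\mathcal E.$$
At a given point of $\D$, let $y_j$ be the nearest to $c$ among $y_1,\dots,y_M$. For $i\ne j$ we have $|c-y_i|\ge|y_i-y_j|/2$. Also $|c-y_j|\ge r_{y_j}$, because $c$ is a point of $H$. Hence $|b-c|\le2\exp(\beta_{y_j})\,|c-y_j|$. Consequently, everywhere on $\D$,
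$$\sum_{i}\log^+\Bigl|\frac{y_1}{c-y_i}\Bigr|\le\log^+\Bigl|\frac{y_1}{b-c}\Bigr|+\alpha+\sum_i|\beta_{y_i}-\alpha|+\sum_{i<l}\log^+\Bigl|\frac{y_1}{y_i-y_l}\Bigr|+O(1).$$
The function $(b-c)/y_1$ is zero-free, so the first term on the right has mean at most $T(b/y_1)+T(c/y_1)+O(1)$. Taking means and using Step 1, we get
$$(M-1)\,T(c/y_1)\le T(b/y_1)+\av\alpha+\mathcal E\le T_\infty+\mathcal E.$$

\smallskip\noindent\emph{Step 3: conclusion.}
The constant points of $B$ are bounded by a multiple of $b_*=1$, and $b_*\in I$. Since $y_1$ is zero-free,
$$T_\infty=\av{\log(R/|y_1|)}+O(1)\le T(b/y_1)+\sum_{c\in I-\{p,q\}}T(c/y_1)+O(1)\le\frac{T_\infty}2+\frac{n\,T_\infty}{M-1}+\mathcal E.$$
As $M-1=4n$, this gives $T_\infty\le\mathcal E$. By \eqref{eq:near}, also $T_0\le\mathcal E$.
\end{proof}

\subsection{Imposing one more relation}
\begin{proof}[Proof of Proposition \ref{prop:step}]
Suppose the proposition fails, and put $x:=h(b)$. If the local degrees of $f$ are bounded, then $p$ and $q$ play symmetric roles, and in that case we assume $x\ne p$. Everywhere on $\D$ we have
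\begin{equation}\label{eq:fail}
|b-y|\ge\delta\qquad\text{for all }y\in f^{-1}(x)-\{a_p\}.
\end{equation}
Indeed, for used $y$ this holds by the remark after Lemma \ref{lem:surgery}. If it failed at some parameter for an unused $y$, that lemma would produce a point of $V_{I\cup\{b\}}$ with $a_b=y$.

Since $R'\ge1$, we have $|\gamma|\le4^kR$. Hence $\av{\log^+|1/\gamma|}=T(\gamma)+O(1)\le T_\infty+O(1)$, and so $\av{\log R^*}\le2T_\infty+O(1)$. The differences occurring in \eqref{eq:delta} are zero-free. Therefore
\begin{equation}\label{eq:loss}
\av{\log(R^*/\delta)}\le2n\,T_\infty+O(1).
\end{equation}

\smallskip\noindent\emph{Case 1: all local degrees are at most $m_0$.}
Let $d_x$ be the distance from $x$ to the other finite points of $B$. Their differences with $x$ are zero-free and have characteristic at most $T_\infty+O(1)$. So $\av{\log^+(1/d_x)}\le nT_\infty+O(1)$.

Suppose that $|P-x|<d_x$ at some parameter. Since $x$ is not an asymptotic value, $b$ lies in the image of a univalent map $\Phi$ on $\D$ with $g_\nu(\Phi(\zeta))=x+d_x\zeta^m$, where $m\le m_0$. Write $b=\Phi(\zeta)$ and $y=\Phi(0)$. The map $\Phi$ omits $1$ and $\infty$, so $|\Phi'(0)|\le4|y-1|\le32R^*$. If $|\zeta|\le1/2$, the growth theorem gives $|b-y|\le128R^*|\zeta|$. By \eqref{eq:fail} and $\delta\le R^*$, we have $|\zeta|\ge\delta/(128R^*)$ in all cases. Thus, everywhere on $\D$,
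$$|P-x|\ge d_x\Bigl(\frac{\delta}{128R^*}\Bigr)^{m_0}.$$
So $1/(P-x)$ is holomorphic, and by \eqref{eq:loss} its characteristic is at most $(n+2nm_0)T_\infty+O(1)$. Hence $T(P)\le(1+n+2nm_0)T_\infty+O(1)$. Since $T_\infty$ is unbounded, this contradicts Lemma \ref{lem:fast}.

\smallskip\noindent\emph{Case 2: the local degrees are unbounded.}
Here $k\ge36n^2$. Take $M=6n$ distinct unused points $y_1,\dots,y_M\in f^{-1}(x)$. By \eqref{eq:fail} the functions $b-y_j$ are zero-free. Since $|y_j|\le R'$ and $R'\ge1$, we have $\log^+|b-y_j|\ge\alpha-\log2$. So by \eqref{eq:alpha},
$$\av{\log^+\frac1{|b-y_j|}}=T(b-y_j)+O(1)\ge T_\infty/2-O(1).$$
The functions $y_i-y_j$ are zero-free and bounded by $2R'$. By \eqref{eq:means},
$$\av{\log^+\frac1{|y_i-y_j|}}\le T_\infty/k+O(1).$$
Applying \eqref{eq:fail} to the $y_j$ nearest to $b$, we get
$$\sum_j\log^+\frac1{|b-y_j|}\le\log\frac{R^*}\delta+\sum_{i<j}\log^+\frac2{|y_i-y_j|}.$$
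Taking means gives
$$3n\,T_\infty\le(2n+M^2/k)\,T_\infty+O(1)\le(2n+1)\,T_\infty+O(1).$$
This is impossible, since $T_\infty$ is unbounded.
\end{proof}

\begin{proof}[Proof of Main Theorem \ref{thm:A} when $g$ has no asymptotic value]
For $I=\{p,q,b_*\}$ we have $V_I=\T_B$. Repeated use of Proposition \ref{prop:step} gives a point $\tau\in V_B$. The map $g_\tau$ satisfies all the required relations except the one at $b_*$, which lies at the essential singularity $1$.

Choose distinct unused points $y_j\in f^{-1}(h(b_*))$. Then $\psi_\tau(y_j)\to1$. For large $j$, apply Lemma \ref{lem:surgery} to move $\varphi_\tau(b_*)=1$ to $\psi_\tau(y_j)$. We obtain a realization of $h$ in which $p$, $q$ and the essential singularity lie at $\infty$, $0$ and $1$, while $b_*$ lies at $\theta_j(\psi_\tau(y_j))$. The $\theta_j$ are $3$-quasiconformal and fix $0,1,\infty$, so they are equicontinuous. The positions of $b_*$ therefore tend to $1$ without being equal to $1$. This position is a conjugacy invariant of the realization, so there are infinitely many non-conjugate ones.
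\end{proof}

\section{Consequences and examples}\label{sec:cons}

\subsection{Rational maps}
In finite degree, the statement we need follows from Thurston's theorem and the intersection count of Pilgrim and Tan \cite{PT}. We include the short argument.

\begin{proposition}\label{prop:rat}
Let $g$ be a rational map with $|S_g|\ge3$. Then $\Par(g)$ contains a map whose critical values form a single superattracting cycle.
\end{proposition}

\begin{proof}
Let $J$ be a Jordan curve through $S:=S_g$, with complementary disks $D$ and $D'$. Number the components of $J-S$, the \emph{sides}, cyclically. The closure of any component of $g^{-1}(D)$ is mapped homeomorphically onto $\overline D$. So there is a homeomorphism $\phi$ such that $f:=g\circ\phi$ maps $\overline D$ homeomorphically onto itself and sends side $s$ to side $s+1$. Then $f$ is a Thurston map of finite degree, and $P_f=S$ is a single cycle.

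Each side lies on the boundary of exactly one component of $f^{-1}(D')$. This component is not the same for all sides, since otherwise $f$ would have degree one. In particular $S$ contains a critical point, and the orbifold of $f$ is hyperbolic. By \cite{DH} it suffices to exclude a multicurve $\Gamma$ whose Thurston matrix $(t_{\gamma'\gamma})$ is irreducible and has leading eigenvalue at least $1$.

Let $i(\gamma)>0$ be the minimal number of intersections of $\gamma\in\Gamma$ with $J$. If $\gamma$ is in minimal position, then $f^{-1}(\gamma)$ meets $J$ in exactly $i(\gamma)$ points. So $\sum_{\gamma'}t_{\gamma'\gamma}\,i(\gamma')\le i(\gamma)$, and the Perron--Frobenius theorem forces equality. Hence every component of $f^{-1}(\gamma)$ meeting $J$ represents an element of $\Gamma$, is in minimal position, and maps with degree one. If $\gamma$ minimizes $i$ on $\Gamma$, there is exactly one such component $\widetilde\gamma$, and it minimizes $i$ too.

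Such a curve $\gamma$ contains an arc in $D'$ joining two different sides $s$ and $t$. This arc lifts to an arc of $\widetilde\gamma$ in $f^{-1}(D')\subset D'$ joining the sides $s-1$ and $t-1$. By induction, for every $j\ge1$ the sides $s-j$ and $t-j$ are joined in a component $U_j$ of $f^{-1}(D')$. Consecutive pairs either share a side or are linked on $J$, so $U_j=U_{j+1}$. Thus all sides bound the same component, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The rational case is Proposition \ref{prop:rat}. For transcendental $g$, part (1) follows from part (2), which we now prove.

Choose $B\supset S_g$ with $|B|=n$. Some $x\in B$ has infinitely many preimages, and so does every point of $B-S_g$. There is a point $s\in S_g-Z$: if $g$ has no asymptotic value, then $|S_g|\ge3$, because a transcendental function with two singular values is the exponential up to M\"obius changes of coordinate. Let $h$ fix $Z$, send $s$ successively through all points of $B-S_g$ and then to $x$, and send the remaining points to $x$.

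Main Theorem \ref{thm:A} gives infinitely many realizations of $h$, each with $P_{\widetilde g}=\varphi(B)$. A given map $\widetilde g$ occurs in at most $n!$ of them.
\end{proof}

\subsection{Examples}
\begin{example}[Fixed singular values]
Suppose that $g$ is transcendental of finite type and has no Picard exceptional value, and that $|S_g|\ge3$. Taking $h$ to be the identity of $S_g$, we see that $\Par(g)$ contains infinitely many conjugacy classes of maps fixing all their singular values. If $g$ has no asymptotic value, we can instead take $h(S_g)=Z$. In the realizations built in Section \ref{sec:noasy}, every critical value then lands in one step on one of two superattracting fixed points.
\end{example}

\begin{example}[Entire functions]
Let $g$ be a transcendental entire function of finite type. Then $\infty$ is an asymptotic value. Let $B\subset\C$ be a finite set with at least two points that contains the finite singular values, and let $h\colon B\to B$ satisfy \eqref{eq:nec}. In Section \ref{sec:asy} we may take $b_*=\infty$. Main Theorem \ref{thm:B} then realizes $h$ by an entire function topologically equivalent to $g$.
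\end{example}

\begin{example}[Sharpness of Corollary \ref{cor}]\label{ex:sharp}
Always $|P_{\widetilde g}|\ge|S_g|$. If $g$ is transcendental and $|S_g|=2$, then both singular values of any $\widetilde g\in\Par(g)$ are omitted. At least one of them is not the essential singularity, and its image is a third postsingular value.
\end{example}

\begin{example}[Finite degree]\label{ex:finite}
A rational map of degree $d\ge2$ has at most $d+1$ fixed points. So if $g$ has $2d-2$ distinct critical values and $d\ge4$, the identity of $S_g$ has no realization in $\Par(g)$. Likewise, the Hurwitz class of a quadratic Thurston map with four fixed marked points contains no realized map.
\end{example}

\end{document}
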